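\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}

\title{Solutions with peaks for a coagulation-fragmentation equation:\\
stability of the tails by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The purpose of this note is to give a short proof of a theorem of Bonacini, Niethammer and
Vel\'azquez on a coagulation-fragmentation equation with nearly diagonal coagulation and diagonal
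fragmentation. The theorem asserts that the stationary solutions made of Dirac masses, and the
exponential decay of their tails, are stable under perturbations of the weights. We observe that
the normalized fluxes between neighbouring peaks obey a maximum principle, and we deduce the
theorem from one explicit supersolution. The proof applies to every superlinear power growth of
the fragmentation rate, while the original one requires subquadratic growth.
\end{abstract}


\section{Introduction} \label{sect:intro}

The purpose of this note is to give an elementary proof of the main theorem of \cite{BNV1}. That
theorem concerns the coagulation-fragmentation equation
\begin{equation} \label{eq:cf}
\begin{split}
\partial_t f(\xi)
&= \frac12\int_0^\xi \bigl[ K(\xi-\eta,\eta)f(\xi-\eta)f(\eta)
      - \Gamma(\xi,\eta)f(\xi) \bigr]\de\eta \\
&\qquad - \int_0^\infty \bigl[ K(\xi,\eta)f(\xi)f(\eta)
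      - \Gamma(\xi+\eta,\eta)f(\xi+\eta) \bigr]\de\eta .
\end{split}
\end{equation}
Here $f=f(\xi,t)$ is the density of particles of mass $\xi$, and $K$, $\Gamma$ are the rates of
merging and of splitting. General background can be found in \cite{BLL}.

Suppose that only particles of nearly equal mass can merge, and that every particle splits into two
equal halves, at a rate of order $\xi^\beta$ for large $\xi$. Then a distribution carried by the
points $\{2^{n+\rho}\}_{n\in\Z}$ is described by an infinite system of ordinary differential
equations for the weights $b_n(t)$ of its peaks. Bonacini, Niethammer and Vel\'azquez \cite{BNV1}
found a family of equilibria $a_n(A)$, $A>0$, which decay like $e^{-A2^n}$ up to a power of $2^n$.
For $1<\beta<2$ they proved that a small relative perturbation of an equilibrium gives rise to a
solution
\begin{equation} \label{intro1}
b_n(t)=a_n(A(t))\bigl(1+\e_n(t)\bigr),
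\end{equation}
where $\e_n(t)$ decays exponentially both as $t\to\infty$ and as $n\to\infty$, and $A(t)$ tends to
the value selected by the mass.

Their proof starts from a regularity theory for the linearized semigroup, based on a weighted
Poincar\'e inequality and on fundamental solutions computed by Laplace transform. The functions $A$
and $\e_n$ are then found together by a contraction argument. The same scheme is extended in
\cite{BNV2} to data that are spread around the peaks. We know of no other proof.

The argument given here works directly on the nonlinear system and uses none of these tools. We give
each peak its own exponent, writing $b_n=a_n(A_n)$, and we let $q_n$ be the net flux from peak $n-1$
to peak $n$, divided by $2^nb_n$. These fluxes satisfy the exact equation
\begin{equation} \label{intro2}
q_n'=\lambda_n\bigl[\,q_{n-1}-(1+r_{n-1})q_n+r_nq_{n+1}\bigr],
\end{equation}
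whose coefficients $\lambda_n$, $r_n$ depend on the solution but are positive. Hence a maximum
principle holds. One explicit supersolution of \eqref{intro2} gives global existence, decay in $t$
and decay in $n$, and the function $A(t)$ in \eqref{intro1} is just $\lim_{n\to\infty}A_n(t)$. The
result (Theorem~\ref{thm:main}) contains the whole statement of \cite[Theorem~6.1]{BNV1}. It also
covers $\beta\geq2$, as was expected in \cite[Remark~6.4]{BNV1}. The linear theory of \cite{BNV1},
which has further uses in \cite{BNV2}, is bypassed and not reproved.

Several ingredients have antecedents. The equilibria, the representation \eqref{intro1} and the
weights $4^na_n$ come from \cite{BNV1}, where comparison arguments are applied to the linearized
equation to obtain well-posedness and to control the small sizes. Truncation followed by
continuation in time is used in \cite{BNV2}. Maximum principles appear in \cite{LNV} for pure
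diagonal coagulation, and in \cite{CEL} for the tails of the Becker--D\"oring system. The idea of
seeking monotonicity in the reactions, instead of the concentrations, is known for finite chemical
networks \cite{ADS,AA}. Finally, the time-independent part of our supersolution follows Chen's
method of bounding the spectral gap of a birth--death chain by a positive test sequence for the
gradient \cite{Chen}; see also \cite{CJ}. What we add is the use of \eqref{intro2}, and a
supersolution for it that also captures the initial layer at $n=\infty$.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sect:setting} contains the hypotheses and the
system for the weights, and Section~\ref{sect:stationary} a formula for its equilibria. We derive
\eqref{intro2} in Section~\ref{sect:flux}. The supersolution is described in
Section~\ref{sect:super} and constructed in Appendix~\ref{sect:appendix}. The stability theorem is
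stated and proved in Section~\ref{sect:stability}. The proofs do not rely on any result from the
works cited above.


\section{Assumptions and discrete formulation} \label{sect:setting}

The kernels studied in \cite{BNV1} are
\begin{equation*}
K(\xi,\eta)=\frac{1}{\xi+\eta}\,k\Bigl(\frac{\xi+\eta}{2}\Bigr)
Q\Bigl(\frac{\eta-\xi}{\xi+\eta}\Bigr),
\qquad
\Gamma(\xi,\eta)=\gamma(\xi)\delta(\xi-2\eta),
\end{equation*}
with $Q\geq0$ even, continuous, supported in $(-\frac13,\frac13)$, and $Q(0)=1$. We write
$X\asymp Y$ if $X/Y$ lies between two positive constants, and we assume that
\begin{equation} \label{kernels}
k(\xi)\asymp(1+\xi)^{\alpha+1},\qquad \gamma(\xi)\asymp(1+\xi)^{\beta}
\qquad\text{for }\xi>0,\qquad\text{where }\alpha\in(0,1),\ \beta>1.
\end{equation}
The hypotheses of \cite[Section~2]{BNV1} imply \eqref{kernels} with $\beta\in(1,2)$.

Fix $\rho\in[0,1)$. For distributions of the form
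$2^xf(2^x,t)=\sum_n b_n(t)\delta(x-n-\rho)$, equation \eqref{eq:cf} reads
\begin{equation} \label{eq:b}
b_n'=J_n-2J_{n+1},\qquad J_n:=\gamma_n\bigl(\zeta_{n-1}b_{n-1}^2-b_n\bigr),\qquad n\in\Z,
\end{equation}
where a prime denotes the time derivative and
\begin{equation} \label{coeff}
\gamma_n:=\frac{\gamma(2^{n+\rho})}{4}\asymp(1+2^n)^\beta,
\qquad
\zeta_n:=\frac{\ln2}{2^{n+\rho}}\,\frac{k(2^{n+\rho})}{\gamma(2^{n+\rho+1})}
\asymp 2^{-n}(1+2^n)^{\alpha+1-\beta}.
\end{equation}
The theorem of \cite{BNV1} is a statement about the system \eqref{eq:b}, which is therefore our
starting point. A \emph{solution} is a family of functions $b_n\in C^1([0,\infty))$ satisfying
\eqref{eq:b}, and its \emph{mass} is $\sum_n2^{n+\rho}b_n$.


\section{Stationary solutions} \label{sect:stationary}

For $A\in\R$ and $n\in\Z$ we define
\begin{equation} \label{stat1}
a_n(A):=\exp\Bigl(-A2^n-\sum_{j=0}^\infty2^{-j-1}\ln\zeta_{n+j}\Bigr).
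\end{equation}
By \eqref{coeff} the increments of $\ln\zeta_n$ are bounded. Thus the series converges and differs
from $\ln\zeta_n$ by a bounded quantity, so that
\begin{equation} \label{stat2}
a_n(A)\asymp 2^n(1+2^n)^{\beta-\alpha-1}e^{-A2^n},
\end{equation}
with constants that depend only on the kernels. Shifting the index in \eqref{stat1} gives
$a_{n+1}=\zeta_na_n^2$. Hence all the fluxes $J_n$ vanish on $a_n(A)$, which is a stationary solution
of \eqref{eq:b}. Any two positive solutions of this recurrence have a ratio of the form $e^{c2^n}$.
Therefore \eqref{stat1} is the only one with $2^{-n}\ln a_n\to-A$ as $n\to\infty$, and for $A>0$ it
is the sequence called $a_n(A,\rho)$ in \cite{BNV1}.

By \eqref{stat1} and \eqref{stat2}, the mass of $a_n(A)$ is continuous and strictly decreasing for
$A\in(0,\infty)$, with limits $\infty$ and $0$. Given $M>0$, let $A_M$ be the unique parameter for
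which this mass equals $M$. Since \eqref{stat2} is uniform in $\rho$, the number $A_M$ is bounded
above and away from zero in terms of $M$ and the kernels.

From now on $M$ is fixed. The letter $C$, and the constants implicit in $\asymp$, stand for positive
numbers that depend only on $M$ and on the kernels. We set
\begin{equation} \label{stat3}
s_n:=\frac{4a_{n+1}(A_M)}{a_n(A_M)}\asymp e^{-A_M2^n}.
\end{equation}


\section{Flux variables} \label{sect:flux}

Every positive sequence can be written in exactly one way as $b_n=a_n(A_n)$ with $A_n\in\R$. (The
symbol $A_M$ keeps its meaning from Section~\ref{sect:stationary}.) We associate with it the
quantities
\begin{align}
q_n&:=\frac{J_n}{2^nb_n}=2^{-n}\gamma_n\Bigl(e^{2^n(A_n-A_{n-1})}-1\Bigr), \label{defq}\\
r_n&:=\frac{4b_{n+1}}{b_n}=s_n\exp\Bigl(2^n(A_n-A_M)-2^{n+1}(A_{n+1}-A_M)\Bigr). \label{defr}
\end{align}
As $b_n'=-2^nb_nA_n'$, for positive sequences the system \eqref{eq:b} is equivalent to
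\begin{equation} \label{eq:A}
A_n'=-q_n+r_nq_{n+1}.
\end{equation}
Differentiation of \eqref{defq} gives $q_n'=(\gamma_n+2^nq_n)(A_n'-A_{n-1}')$. By \eqref{eq:A}, this
is
\begin{equation} \label{eq:q}
q_n'=\lambda_n\LL_n(q;r),
\end{equation}
where
\begin{equation} \label{defL}
\lambda_n:=\gamma_n+2^nq_n,\qquad \LL_n(q;r):=q_{n-1}-(1+r_{n-1})q_n+r_nq_{n+1}.
\end{equation}
The operator $\LL(\,\cdot\,;r)$ is linear, and its off-diagonal coefficients are nonnegative.


\section{The supersolution} \label{sect:super}

The next result provides a single function that is a strict supersolution of \eqref{eq:q} for all
the coefficients that can occur near the equilibrium. Its proof is in
Appendix~\ref{sect:appendix}. For $\nu>0$ we write
\begin{equation} \label{omega}
\kappa:=\frac{\beta-1}{\beta}\in(0,1),\qquad \omega(t):=(1+t^{-\kappa})e^{-\nu t},
\end{equation}
and we note that $\omega$ is integrable on $(0,\infty)$.

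\begin{proposition} \label{prop:super}
There are a number $0<\nu\leq\min\{1,A_M/6\}$, depending only on $M$ and on the kernels, and positive
functions $\Phi_n\in C^1([0,\infty))$, $n\in\Z$, with the following properties. First,
\begin{equation} \label{super1}
\Phi_n(t)\leq\Phi_n(0)\asymp2^{-n}\gamma_n,\qquad \Phi_n(t)\leq C(1+2^{-n})\,\omega(t).
\end{equation}
Second, if $|A_n-A_M|\leq\nu(1+2^{-n})$ for all $n\in\Z$ and $r$ is given by \eqref{defr}, then for
all $n\in\Z$ and $t\geq0$
\begin{gather}
r_n\leq C/\gamma_n, \label{super2}\\
\Phi_n'(t)>\lambda\,\LL_n(\Phi(t);r)\qquad\text{for every }\lambda\geq\gamma_n/2. \label{super3}
\end{gather}
\end{proposition}

The functions in question are
\begin{equation} \label{defPhi}
\Phi_n(t):=e^{-\nu t}\bigl(\phi_n+\nu\psi_n(t)\bigr),\qquad
\psi_n(t):=\bigl(2^{-\beta n}+\nu t\bigr)^{-\kappa},
\end{equation}
where $\phi$ is an explicit positive solution of $\LL_n(\phi;s)=-2^{-n}$. The term $\phi$ produces
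the exponential decay and absorbs all the errors. The term $\psi$ accounts for the initial layer:
for large $n$ the flux $q_n$ may start at size $2^{(\beta-1)n}$, and it relaxes on the time scale
$2^{-\beta n}$.


\section{Stability of the tails} \label{sect:stability}

\subsection{The main result}

For $\beta<2$, and under the hypotheses on the kernels made there, the following is
\cite[Theorem~6.1]{BNV1}.

\begin{theorem} \label{thm:main}
Assume \eqref{kernels} and let $M>0$. There are $\delta_0>0$ and $\nu>0$, depending only on $M$ and
on the kernels, such that the following holds. Let $b_n^0=a_n(A^0)(1+\e_n^0)$ have mass $M$, with
$A^0>0$ and
\begin{equation} \label{main1}
|A^0-A_M|\leq\delta_0,\qquad \sup_{n\in\Z}|\e_n^0|\leq\delta_0.
\end{equation}
Then \eqref{eq:b} has a solution with $b_n(0)=b_n^0$ and constant mass $M$, of the form
\begin{equation} \label{main2}
b_n(t)=a_n(A(t))\bigl(1+\e_n(t)\bigr).
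\end{equation}
The function $A\in C([0,\infty))\cap C^1((0,\infty))$ is positive, $A(0)=A^0$, and $A(t)\to A_M$ as
$t\to\infty$. For all $t>0$,
\begin{equation} \label{main3}
\sup_{n\leq0}|\e_n(t)|+\sup_{n\geq0}2^{(\beta-1)n}|\e_n(t)|
\leq\bigl(1+t^{-\frac{\beta-1}{\beta}}\bigr)e^{-\nu t},
\qquad
|A'(t)|\leq\bigl(1+t^{-\frac{\beta-1}{\beta}}\bigr)e^{-\nu t}.
\end{equation}
\end{theorem}

\subsection{Strategy of the proof}

As long as the exponents $A_n$ stay near $A_M$, the maximum principle keeps $|q_n|$ below a small
multiple of $\Phi_n$. Since $\Phi_n$ is integrable in time, \eqref{eq:A} then shows that the
exponents hardly move. We close this loop in Proposition~\ref{prop:cont}. By \eqref{defq}, a bound
on $q_n$ is also a bound on $A_n-A_{n-1}$, and summing over $n$ gives the limit $A(t)$ and the
estimate for $\e_n$. Lemma~\ref{lem:compact} serves only to show that $A'(t)$ exists at every
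$t>0$, and not just almost everywhere.

We take $\nu$ and $\Phi$ from Proposition~\ref{prop:super}. The number $\delta_0\leq\frac12$ will be
decreased finitely many times, and no constant depends on it. The initial exponents and fluxes are
\begin{equation*}
A_n^0=A^0-2^{-n}\ln(1+\e_n^0),\qquad
q_n^0=2^{-n}\gamma_n\Bigl(\frac{(1+\e_{n-1}^0)^2}{1+\e_n^0}-1\Bigr).
\end{equation*}
By \eqref{main1} and \eqref{super1} we can fix $B>0$, depending only on $M$ and on the kernels, such
that
\begin{equation} \label{initial}
|A_n^0-A_M|\leq2\delta_0(1+2^{-n}),\qquad |q_n^0|<B\delta_0\Phi_n(0)\qquad\text{for all }n\in\Z.
\end{equation}

\subsection{Continuation argument}

\begin{proposition} \label{prop:cont}
If $\delta_0$ is small enough, then \eqref{eq:A} has a solution on $[0,\infty)$ with
$A_n(0)=A_n^0$, such that $b_n=a_n(A_n)$ has constant mass $M$ and, for all $n\in\Z$ and $t>0$,
\begin{gather}
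|A_n-A_M|\leq\nu(1+2^{-n}),\qquad |q_n|\leq B\delta_0\Phi_n, \label{cont1}\\
|A_n'|\leq C\delta_0(1+2^{-n})\,\omega,\qquad 2^n|q_n|\leq\gamma_n/2,\qquad
b_n\leq e\,a_n(A_M/2). \label{cont2}
\end{gather}
\end{proposition}

\begin{proof}
We first note that \eqref{eq:A} and \eqref{cont1} imply \eqref{cont2} when $\delta_0$ is small.
Indeed, the first two bounds follow from \eqref{super1} and from $r_n\leq C/\gamma_n\leq C$. The
third follows from $b_n\leq a_n(A_M)e^{\nu(1+2^n)}$ and $\nu\leq\min\{1,A_M/6\}$.

\smallskip\noindent\textit{Step 1: truncation.}
Let $N\in\N$. We keep the definition \eqref{defq} of $q_n$ for $|n|\leq N$, we put $q_n:=0$ for
$|n|>N$, and we solve \eqref{eq:A} with these fluxes and with data $A_n^0$. Only
$A_{-N-1},\dots,A_N$ vary, so this is a smooth finite system and it has a maximal solution. Equation
\eqref{eq:q} remains valid for $|n|\leq N$. The weights $b_n$ solve \eqref{eq:b} with $J_n$ replaced
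by $0$ for $|n|>N$. Hence $\sum_n2^nb_n'$ is a finite telescoping sum, and the mass is equal to $M$.

\smallskip\noindent\textit{Step 2: maximum principle.}
Let $[0,T)$ be the largest interval on which the truncated solution exists and all the inequalities
in \eqref{cont1} are strict. If $2\delta_0<\nu$, they are strict at $t=0$ by \eqref{initial}, and
those with $|n|>N+1$ are strict at all times. Only finitely many remain, so $T>0$. Integrating the
first bound in \eqref{cont2} and using \eqref{initial}, we get on $[0,T)$
\begin{equation} \label{cont3}
|A_n-A_M|\leq C\delta_0(1+2^{-n})\leq\frac\nu2(1+2^{-n}),
\end{equation}
for $\delta_0$ small independently of $N$.

Suppose that $T<\infty$. By \eqref{cont3} the solution extends beyond $T$, and the first inequality
in \eqref{cont1} is still strict at $T$. So the second becomes an equality at $T$ for some
$|n|\leq N$. For a suitable choice of sign, $z:=B\delta_0\Phi\pm q$ then satisfies
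\begin{equation*}
z_j(T)\geq0\quad\text{for all }j\in\Z,\qquad z_n(T)=0,\qquad z_n'(T)\leq0.
\end{equation*}
But $\lambda_n(T)\geq\gamma_n/2$ by \eqref{cont2}, so \eqref{eq:q} and \eqref{super3} give, at time
$T$,
\begin{equation*}
z_n'>\lambda_n\LL_n(z;r)=\lambda_n\bigl(z_{n-1}+r_nz_{n+1}\bigr)\geq0.
\end{equation*}
This is a contradiction, and so $T=\infty$.

\smallskip\noindent\textit{Step 3: conclusion.}
For each $n$, the functions $A_n$ are bounded and equicontinuous uniformly in $N$, by \eqref{cont1}
and \eqref{cont2}. Along a diagonal subsequence $N\to\infty$ they all converge, locally uniformly
on $[0,\infty)$. The $n$-th equation in \eqref{eq:A} involves only three unknowns and is not affected
by the truncation once $N>|n|$. Thus the limit is a $C^1$ solution of \eqref{eq:A}. It satisfies
\eqref{cont1}, hence also \eqref{cont2}. Its mass is $M$ by dominated convergence, thanks to the last
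bound in \eqref{cont2}.
\end{proof}

\begin{lemma} \label{lem:compact}
For the solution in Proposition~\ref{prop:cont}, a subsequence of $\{q_n\}_{n\geq0}$ converges
locally uniformly on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $n\geq0$ let $u_n(t):=t^2q_n(t)$ if $t\geq0$, and $u_n(t):=0$ if $t<0$. Since
$|q_n|\leq C\omega$, both $tq_n$ and $u_n$ are bounded uniformly in $n$ and $t$. Each $u_n$ belongs
to $C^1(\R)$ and vanishes at infinity, so it is uniformly continuous. For $n\geq1$ and $t\geq0$,
\eqref{eq:q} gives
\begin{equation*}
u_n'+\gamma_n(u_n-u_{n-1})
=2tq_n+2^n(tq_n)(tq_{n-1}-tq_n)+\lambda_n(r_nu_{n+1}-r_{n-1}u_n).
\end{equation*}
By \eqref{super2} and $0<\lambda_n\leq2\gamma_n$, the right-hand side is at most $C2^n$ in absolute
value. Variation of constants then yields
\begin{equation*}
\Bigl|u_n(t)-\int_0^\infty\gamma_ne^{-\gamma_n\tau}u_{n-1}(t-\tau)\de\tau\Bigr|
\leq\frac{C2^n}{\gamma_n}\leq C2^{(1-\beta)n}\qquad\text{for all }t\in\R.
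\end{equation*}
The integral is an average of translates of $u_{n-1}$. Therefore
$\mu_n(h):=\sup_t|u_n(t+h)-u_n(t)|$ satisfies $\mu_n(h)\leq\mu_{n-1}(h)+C2^{(1-\beta)n}$, and
\begin{equation*}
\sup_{n\geq0}\mu_n(h)\leq\max_{0\leq n\leq m}\mu_n(h)+C2^{(1-\beta)m}
\qquad\text{for every }m\in\N.
\end{equation*}
Letting first $h\to0$ and then $m\to\infty$ shows that $\{u_n\}_{n\geq0}$ is equicontinuous. The
Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b_n=a_n(A_n)$ be the solution from Proposition~\ref{prop:cont}. Solving \eqref{defq} for the
increment of the exponents, and using \eqref{cont2}, \eqref{cont1} and \eqref{super1}, we find
\begin{equation*}
|A_n-A_{n-1}|=2^{-n}\Bigl|\ln\Bigl(1+\frac{2^nq_n}{\gamma_n}\Bigr)\Bigr|
\leq\frac{2|q_n|}{\gamma_n}
\leq C\delta_02^{-n}\min\bigl\{1,(1+2^n)^{1-\beta}\omega(t)\bigr\}.
\end{equation*}
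Hence, as $n\to\infty$, $A_n$ converges uniformly on $[0,\infty)$ to a continuous function $A$. We
have $A(0)=A^0$, and $|A-A_M|\leq\nu$ by \eqref{cont1}, so that $A\geq A_M/2>0$. The minimum above is
nonincreasing in $n$, and summation gives
\begin{equation} \label{final1}
2^n|A(t)-A_n(t)|\leq C\delta_0\min\bigl\{1,(1+2^n)^{1-\beta}\omega(t)\bigr\}
\qquad\text{for all }n\in\Z.
\end{equation}
Now \eqref{main2} holds with $\e_n:=e^{2^n(A-A_n)}-1$. The exponent is bounded by \eqref{final1},
so $|\e_n|\leq C\delta_0(1+2^n)^{1-\beta}\omega$. For small $\delta_0$ this is the first estimate in
\eqref{main3}.

Next, $r_n|q_{n+1}|\leq C2^{-n}$ by \eqref{super2} and \eqref{cont2}. By \eqref{eq:A} and
Lemma~\ref{lem:compact}, the derivatives $A_n'$ converge locally uniformly on $(0,\infty)$ along a
subsequence $n\to\infty$. Thus $A\in C^1((0,\infty))$, and $|A'|\leq C\delta_0\omega$ by
\eqref{cont2}. For small $\delta_0$ this is the second estimate in \eqref{main3}.

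Since $\omega$ is integrable, $A(t)$ has a limit $\bar A>0$ as $t\to\infty$, and
$b_n(t)\to a_n(\bar A)$ for each $n$. By the last bound in \eqref{cont2} and dominated convergence,
$a_n(\bar A)$ has mass $M$. Therefore $\bar A=A_M$.
\end{proof}

\begin{remark}
In \cite{BNV1} the quadratic terms are treated as sources in Duhamel's formula. This requires
$\omega^2$ to be integrable at $t=0$, that is, $\beta<2$. Here they are part of the coefficients
$\lambda_n$ and $r_n$, and only $\omega$ has to be integrable, which is true for every $\beta>1$.
\end{remark}


\appendix
\section{Construction of the supersolution} \label{sect:appendix}

We begin with the sequence $\phi$ in \eqref{defPhi}. Recall that $s$ is defined in \eqref{stat3}.

\begin{lemma} \label{lem:phi}
There is a sequence $\phi_n\asymp1+2^{-n}$ such that $\LL_n(\phi;s)=-2^{-n}$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Let $\pi_n$ be the probability distribution on $\Z$ proportional to $4^na_n(A_M)$, so that
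$s_n=\pi_{n+1}/\pi_n$. Define
\begin{equation*}
\phi_n:=\frac1{\pi_n}\sum_{j<n}\,\sum_{\ell\geq n}\pi_j\pi_\ell\,(2^{-j}-2^{-\ell})
\;\asymp\;\frac1{\pi_n}\Bigl(\sum_{j<n}2^{-j}\pi_j\Bigr)\Bigl(\sum_{\ell\geq n}\pi_\ell\Bigr).
\end{equation*}
For $n\leq0$ we have $\pi_n\asymp8^n$ by \eqref{stat2}, and the three factors on the right are
comparable to $8^{-n}$, $4^n$ and $1$. For $n\geq0$ the second factor is comparable to $1$. The third
is comparable to $\pi_n$, because $\pi_{n+j}/\pi_n=s_n\cdots s_{n+j-1}\leq C^je^{-A_M(2^j-1)}$ is
summable over $j\geq0$. This proves that $\phi_n\asymp1+2^{-n}$.

In the difference $\pi_n\phi_n-\pi_{n+1}\phi_{n+1}$ only the terms with $\ell=n$ or $j=n$ survive.
Dividing by $\pi_n$, we obtain
\begin{equation*}
\phi_n-s_n\phi_{n+1}=\sum_{j\in\Z}\pi_j(2^{-j}-2^{-n})=\sum_{j\in\Z}2^{-j}\pi_j-2^{-n}.
\end{equation*}
Consequently
$\LL_n(\phi;s)=(\phi_{n-1}-s_{n-1}\phi_n)-(\phi_n-s_n\phi_{n+1})=-2^{-n}$.
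\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:super}]
Let $0<\nu\leq\min\{1,A_M/6\}$, and define $\Phi$ and $\psi$ by \eqref{defPhi}. Until $\nu$ is fixed
in Step~3, all constants are independent of it. By $\beta\kappa=\beta-1$, Lemma~\ref{lem:phi} and
\eqref{coeff},
\begin{equation} \label{app1}
\psi_n(t)\leq\psi_n(0)=2^{(\beta-1)n},\qquad
\psi_n(t)\leq(\nu t)^{-\kappa},\qquad
\phi_n+\psi_n(0)\asymp2^{-n}\gamma_n.
\end{equation}

\smallskip\noindent\textit{Step 1: the terms containing $r$.}
The hypothesis on the exponents and \eqref{defr} give
$|\ln(r_n/s_n)|\leq3\nu(1+2^n)\leq3+A_M2^{n-1}$. By \eqref{stat3} and the inequality
$|e^x-1|\leq|x|e^{|x|}$,
\begin{equation*}
r_n\leq Ce^{-A_M2^{n-1}}\leq\frac{C}{\gamma_n},\qquad
|r_n-s_n|\leq C\nu(1+2^n)e^{-A_M2^{n-1}}\leq\frac{C\nu}{\gamma_n}.
\end{equation*}
In particular \eqref{super2} holds. We combine these bounds with Lemma~\ref{lem:phi}, \eqref{app1}
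and $\gamma_{n\pm1}\asymp\gamma_n$ to get
\begin{equation} \label{app2}
\begin{split}
\LL_n(\phi;r)&\leq-2^{-n}+|r_{n-1}-s_{n-1}|\phi_n+|r_n-s_n|\phi_{n+1}\leq-(1-C\nu)2^{-n},\\
\LL_n(\psi;r)&\leq\psi_{n-1}-\psi_n+r_n\psi_{n+1}\leq\psi_{n-1}-\psi_n+C2^{-n}.
\end{split}
\end{equation}

\smallskip\noindent\textit{Step 2: the initial layer.}
By the mean value theorem, together with $2^\beta-1\geq1$ and $\kappa+1<2$,
\begin{equation*}
\psi_n-\psi_{n-1}
\geq\frac{\kappa\,(2^\beta-1)2^{-\beta n}}{(2^\beta2^{-\beta n}+\nu t)^{\kappa+1}}
\geq\frac{\kappa\,2^{-\beta(n+2)}}{(2^{-\beta n}+\nu t)^{\kappa+1}}
=\frac{|\psi_n'|}{\nu\,2^{\beta(n+2)}}.
\end{equation*}
If $\nu$ is small, then $\nu2^{\beta(n+2)}\leq\gamma_n/2$ for all $n\in\Z$, by \eqref{coeff}. Hence
\begin{equation} \label{app3}
\psi_n'/\lambda\geq\psi_{n-1}-\psi_n\qquad\text{for every }\lambda\geq\gamma_n/2.
\end{equation}

\smallskip\noindent\textit{Step 3: conclusion.}
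For $\lambda\geq\gamma_n/2$, the estimates \eqref{app1}, \eqref{app2} and \eqref{app3} give
\begin{equation*}
\begin{split}
e^{\nu t}\Bigl(\frac{\Phi_n'}{\lambda}-\LL_n(\Phi;r)\Bigr)
&=-\LL_n(\phi;r)+\nu\Bigl(\frac{\psi_n'}{\lambda}-\LL_n(\psi;r)\Bigr)
-\nu\,\frac{\phi_n+\nu\psi_n}{\lambda}\\
&\geq(1-C\nu)2^{-n}.
\end{split}
\end{equation*}
We now fix $\nu$ so small that the previous requirements are met and $C\nu<1$. This proves
\eqref{super3}. With $\nu$ fixed, \eqref{super1} follows from \eqref{app1} and
$\phi_n\asymp1+2^{-n}$.
\end{proof}


\begin{thebibliography}{9}

\bibitem{AA}
M.~A. Al-Radhawi and D.~Angeli,
\emph{New approach to the stability of chemical reaction networks: piecewise linear in rates
Lyapunov functions}, IEEE Trans. Automat. Control, 61 (2016), pp.~76--89.

\bibitem{ADS}
D.~Angeli, P.~De~Leenheer, and E.~D. Sontag,
\emph{Graph-theoretic characterizations of monotonicity of chemical networks in reaction
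coordinates}, J. Math. Biol., 61 (2010), pp.~581--616.

\bibitem{BLL}
J.~Banasiak, W.~Lamb, and Ph.~Lauren\c{c}ot,
\emph{Analytic Methods for Coagulation-Fragmentation Models}, Vols.~I and II, CRC Press, 2019.

\bibitem{BNV1}
M.~Bonacini, B.~Niethammer, and J.~J.~L. Vel\'azquez,
\emph{Solutions with peaks for a coagulation-fragmentation equation. Part I: stability of the
tails}, arXiv:1906.08965 (2019). Statement numbers refer to this version.

\bibitem{BNV2}
M.~Bonacini, B.~Niethammer, and J.~J.~L. Vel\'azquez,
\emph{Solutions with peaks for a coagulation-fragmentation equation. Part II: aggregation in
peaks}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 38 (2021), pp.~601--646.

\bibitem{CEL}
J.~A. Ca\~nizo, A.~Einav, and B.~Lods,
\emph{Uniform moment propagation for the Becker--D\"oring equation}, arXiv:1706.03524 (2017).

\bibitem{CJ}
D.~Chafa\"{\i} and A.~Joulin,
\emph{Intertwining and commutation relations for birth--death processes},
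Bernoulli, 19 (2013), pp.~1855--1879.

\bibitem{Chen}
M.-F. Chen,
\emph{Estimation of spectral gap for Markov chains},
Acta Math. Sinica (N.S.), 12 (1996), pp.~337--360.

\bibitem{LNV}
Ph.~Lauren\c{c}ot, B.~Niethammer, and J.~J.~L. Vel\'azquez,
\emph{Oscillatory dynamics in Smoluchowski's coagulation equation with diagonal kernel},
arXiv:1603.02929 (2016).

\end{thebibliography}

\end{document}
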